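\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ny}{\nabla_y}
\newcommand{\iy}{\int_Y}
\newcommand{\cB}{\mathcal B_\ve}
\newcommand{\cT}{\mathcal T_\ve}
\newcommand{\cD}{\mathcal D}
\newcommand{\ts}{\overset{\text{2-drift}}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

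\begin{document}

\title[Multicomponent Transport]{A short proof of the homogenization theorem for multicomponent transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Allaire and Hutridurga on the homogenization of cooperative parabolic systems with periodic coefficients and strong convection. We take the Bloch transform of the factorized solution and write it exactly as its cell average plus $\ve$ times a remainder. In these unknowns the weak formulation contains no negative power of $\ve$. Completing a square then yields the homogenized equation, the correctors and the dispersion matrix together. Neither two-scale compactness nor spectral perturbation theory is used. The argument also shows that the factorized solution converges strongly in moving coordinates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

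Chemical species which are carried through a periodic medium, and which react with one another, eventually travel and spread as a single population. A linear model for the concentrations $u^\ve_\al$, $1\le\al\le N$, is the system
\begin{equation}
\label{eq:cd}
\rho_\al\Big(\frac x\ve\Big)\frac{\partial u^\ve_\al}{\partial t}
+\frac1\ve b_\al\Big(\frac x\ve\Big)\cdot\nabla u^\ve_\al
-\dv\Big(D_\al\Big(\frac x\ve\Big)\nabla u^\ve_\al\Big)
+\frac1{\ve^2}\sum_{\be=1}^N\Pi_{\al\be}\Big(\frac x\ve\Big)u^\ve_\be=0
\end{equation}
in $(0,T)\times\R^d$. The coefficients are periodic, the reaction matrix $\Pi$ is cooperative, and the powers of $\ve$ come from a parabolic change of scale. Allaire and Hutridurga \cite[Theorem 18]{AH} proved that
\[
u^\ve_\al(t,x)\approx e^{-\lambda t/\ve^2}\,\vp_\al\Big(\frac x\ve\Big)\,v\Big(t,x-\frac{b^*t}\ve\Big)
\]
in the sense of two-scale convergence with drift. Here $(\lambda,\vp)$ is a principal eigenpair on the unit cell, $b^*$ is a constant vector, and $v$ solves a single diffusion equation. They also identified the limits of the gradients and of the rescaled differences between species. Our purpose is to give a simpler proof of their whole statement, which is Theorem \ref{thm:hom} below.

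Their theorem extends the scalar results of \cite{DP,AR}. Its proof in \cite{AH} starts from the compactness theory for two-scale convergence with drift \cite{MP}, and extends that theory to the differences between species. It then removes the singular terms of the weak formulation with an auxiliary Poisson problem. A last computation symmetrizes the resulting matrix and brings it to a positive form. More recently, probabilistic proofs of related limit theorems were given by Sandri\'c \cite{Sa}, for constant coupling, and by Pahlajani \cite{Pa}. They rely on ergodicity and a functional central limit theorem, and they require regular coefficients.

In our proof a single algebraic identity, Lemma \ref{lem:square}, does the work of these steps of \cite{AH}. We apply the Bloch transform, which requires only the Parseval identity, and write both the solution and the test function as a constant plus $\ii\ve$ times a function of mean zero. The weak formulation becomes a polynomial in $\ve$, and the identity diagonalizes its constant term. One block is the homogenized equation and the other gives the corrector. The real part of the same identity is the formula for the dispersion matrix.

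The tools are borrowed. Factorization goes back to \cite{Va}, and to \cite{AC} for cooperative systems. The factorized system, its energy identity and the Fredholm alternative are those of \cite{AH}, and we reprove them. The relation between the Bloch transform and two-scale convergence is due to Wellander \cite{We}. Homogenization by Bloch waves usually rests on the spectral analysis of the first band \cite{Zh,CV,GV}; see \cite{PSSZ} and \cite[Appendix A]{LTY} for scalar problems with drift. Closest to our method are \cite{CW,CKS}, where resolvent estimates are obtained instead by splitting off a degenerate subspace in each fibre. The scaled splitting is known in kinetic theory as the micro-macro decomposition \cite{LeM}, and testing with an adjoint corrector is Tartar's idea \cite{MT}. Our contribution is the way they are combined for \eqref{eq:cd}.

The paper is arranged as follows. Section \ref{sec:model} lists the hypotheses and Section \ref{sec:fp} sets up the factorized system. Section \ref{sec:2scl} expresses two-scale convergence with drift through the Bloch transform. Section \ref{sec:ap} contains the energy estimate. The theorem is stated and proved in Section \ref{sec:hom}.

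\section{The model}
\label{sec:model}

Let $Y=(0,1)^d$. The subscript $\#$ indicates $Y$-periodicity, and $g^\ve(x):=g(x/\ve)$ when $g$ is a periodic coefficient. The indices $\al,\be$ run from $1$ to $N$. We assume the following.
\begin{itemize}
\item The coefficients $\rho_\al$, $b_\al$, $D_\al$, $\Pi_{\al\be}$ are real, bounded, measurable and $Y$-periodic.
\item Each $\rho_\al$ has a positive lower bound, and each matrix $D_\al$ is symmetric and uniformly positive definite.
\item The matrix $\Pi$ is cooperative: $\Pi_{\al\be}\le0$ for $\al\ne\be$.
\item The matrix $\Pi$ is irreducible: for each nonempty proper subset $S$ of $\{1,\dots,N\}$ there are $\al\in S$ and $\be\notin S$ with $\Pi_{\al\be}\ne0$ in $L^\infty(Y)$.
\end{itemize}
The initial data are $u^\ve_\al(0,\cdot)=u^{in}_\al\in L^2(\R^d)$. These are the hypotheses of \cite{AH}, except that we do not need $\dv b_\al$ to be bounded.

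Throughout, $\ve$ runs through an arbitrary sequence in $(0,1]$ tending to $0$, and the positive constants $C$, $\kappa$ do not depend on it. The dot product on $\CC^d$ is bilinear.

\section{Factorization Principle}
\label{sec:fp}

The statement of the theorem involves the periodic spectral problems
\begin{align}
\label{eq:scp}
(L\vp)_\al&:=b_\al\cdot\ny\vp_\al-\dv_y(D_\al\ny\vp_\al)+\sum_\be\Pi_{\al\be}\vp_\be=\lambda\rho_\al\vp_\al,\\
\label{eq:ascp}
(L^*\vp^*)_\al&:=-\dv_y(b_\al\vp^*_\al)-\dv_y(D_\al\ny\vp^*_\al)+\sum_\be\Pi_{\be\al}\vp^*_\be=\lambda\rho_\al\vp^*_\al .
\end{align}
As in \cite{AH}, we start from the classical existence result.

\begin{proposition}[cf.\ \cite{Sw,MS}]
There are $\lambda\in\R$ and solutions $\vp,\vp^*\in H^1_\#(Y)^N$ of \eqref{eq:scp}--\eqref{eq:ascp} whose components are continuous and strictly positive. They are unique up to scalar factors.
\end{proposition}

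\begin{remark}
The usual Krein--Rutman argument covers measurable coefficients. For large $\mu$, the map $f\mapsto u=(L+\mu\rho)^{-1}\rho f$ is compact on continuous periodic functions, by the scalar $L^p$ and H\"older estimates \cite{St} applied repeatedly to each equation. If $f\ge0$, testing with the negative part of $u$ gives $u\ge0$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, each $u_\al$ is then positive or identically zero, and for $f\ne0$ irreducibility excludes the second case. The same holds for $L^*$, and pairing \eqref{eq:scp} with $\vp^*$ shows that the two eigenvalues agree.
\end{remark}

Define
\begin{gather*}
m_\al=\rho_\al\vp_\al\vp^*_\al,\qquad
\tilde D_\al=\vp_\al\vp^*_\al D_\al,\qquad
\tilde b_\al=\vp_\al\vp^*_\al b_\al+\vp_\al D_\al\ny\vp^*_\al-\vp^*_\al D_\al\ny\vp_\al,\\
q_{\al\be}=-\Pi_{\al\be}\vp^*_\al\vp_\be\ge0\quad(\al\ne\be),\qquad q_{\al\al}=0 .
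\end{gather*}
We normalize the eigenfunctions, and define the drift, by
\begin{equation}
\label{eq:drift}
\sum_\al\iy m_\al\dd y=1,\qquad b^*:=\sum_\al\iy\tilde b_\al\dd y .
\end{equation}
Put $v^\ve_\al=e^{\lambda t/\ve^2}u^\ve_\al/\vp^\ve_\al$. Multiplying \eqref{eq:cd} by $\vp^{*\ve}_\al$ and using \eqref{eq:scp} gives the factorized system
\begin{equation}
\label{eq:cd1}
\left\{
\begin{aligned}
&m^\ve_\al\frac{\partial v^\ve_\al}{\partial t}+\frac1\ve\tilde b^\ve_\al\cdot\nabla v^\ve_\al-\dv(\tilde D^\ve_\al\nabla v^\ve_\al)+\frac1{\ve^2}\sum_\be q^\ve_{\al\be}(v^\ve_\al-v^\ve_\be)=0,\\
&v^\ve_\al(0,\cdot)=u^{in}_\al/\vp^\ve_\al ,
\end{aligned}
\right.
\end{equation}
which is the subject of the theorem. The fields $\tilde b_\al$ need not be bounded, but the following properties are enough.

\begin{lemma}
\label{lem:b}
We have $\dv_y\tilde b_\al=\sum_\be(q_{\al\be}-q_{\be\al})$. Multiplication by $\ny\vp_\al$, $\ny\vp^*_\al$ or $\tilde b_\al$ is bounded from $H^1_\#(Y)$ to $L^2(Y)^d$, and from $H^1(\R^d)$ to $L^2(\R^d)^d$.
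\end{lemma}

\begin{proof}
Let $w$ be real, smooth, and periodic or compactly supported. Testing \eqref{eq:scp} with $\vp^*_\al w$ and \eqref{eq:ascp} with $\vp_\al w$, and subtracting, gives the divergence formula. Testing \eqref{eq:scp} with $\vp_\al w^2$ gives
\[
\|w\ny\vp_\al\|_{L^2}^2\le C\|w\ny\vp_\al\|_{L^2}\|w\|_{H^1}+C\|w\|_{H^1}^2,
\]
so $\|w\ny\vp_\al\|_{L^2}\le C\|w\|_{H^1}$. The same argument applies to $\vp^*_\al$, and we conclude by density.
\end{proof}

For fixed $\ve$, the form associated with \eqref{eq:cd1} is therefore bounded on $H^1(\R^d)^N$. It satisfies G\aa rding's inequality because $\dv_y\tilde b_\al$ is bounded. By Lions' theorem \cite[Chapter 3]{LM}, these two facts imply that \eqref{eq:cd1} has a unique weak solution with components in $L^2((0,T);H^1(\R^d))\cap C([0,T];L^2(\R^d))$, and that it satisfies the energy equality.

\section{Two-scale Convergence and Bloch Transform}
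\label{sec:2scl}

For a function $\phi(t,x,y)$, write $[\phi]_\ve(t,x)=\phi(t,x-b^*t/\ve,x/\ve)$.

\begin{definition}[\cite{MP}]
A sequence $f_\ve$ in $L^2((0,T)\times\R^d)$ two-scale converges with drift $b^*$ to $f\in L^2((0,T)\times\R^d\times Y)$, written $f_\ve\ts f$, if
\[
\int_0^T\!\!\int_{\R^d}f_\ve\,[\phi]_\ve\dd x\dd t\longrightarrow\int_0^T\!\!\int_{\R^d}\iy f\phi\dd y\dd x\dd t
\qquad\text{for all }\phi\in C^\infty_c((0,T)\times\R^d;C^\infty_\#(Y)).
\]
\end{definition}

Let $\hat f$ denote the unitary Fourier transform in $x$, and let $Q_\ve=(-\pi/\ve,\pi/\ve)^d$. The Bloch transform of $f\in L^2(\R^d)$ is
\begin{equation}
\label{eq:bloch}
\cB f(\xi,y)=\sum_{n\in\Z^d}\hat f\Big(\xi+\frac{2\pi n}\ve\Big)e^{2\pi\ii n\cdot y}
=\frac{\ve^d}{(2\pi)^{d/2}}\sum_{n\in\Z^d}f(\ve(y+n))\,e^{-\ii\ve\xi\cdot(y+n)}
\end{equation}
for $\xi\in Q_\ve$, extended by zero to $\xi\notin Q_\ve$. Both series converge in $L^2(Q_\ve\times Y)$, and they have the same Fourier coefficients in $y$. By the first series and Parseval's identity, $\cB$ is an isometry of $L^2(\R^d)$ onto $L^2(Q_\ve\times Y)$ which maps $H^1(\R^d)$ onto $L^2(Q_\ve;H^1_\#(Y))$. With the notation $G_k=\ny+\ii k$, the first and the second series give respectively
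\begin{equation}
\label{eq:rules}
\cB(\nabla f)=\ve^{-1}G_{\ve\xi}\,\cB f,\qquad \cB(g^\ve f)=g(y)\,\cB f,
\end{equation}
where $g$ is any periodic function with $g^\ve f\in L^2(\R^d)$. Separating the term $n=0$ of the first series, we also find
\begin{equation}
\label{eq:tail}
\|\cB f-\hat f\|^2_{L^2(\R^d\times Y)}=2\int_{\R^d\setminus Q_\ve}|\hat f|^2\dd\xi\longrightarrow0 .
\end{equation}
The drift enters only as a phase. We define an isometry of $L^2((0,T)\times\R^d)$ into $L^2((0,T)\times\R^d\times Y)$ by
\[
\cT f(t,\xi,y)=e^{\ii t\,b^*\cdot\xi/\ve}\,\cB\big(f(t,\cdot)\big)(\xi,y).
\]

\begin{lemma}
\label{lem:2scl}
If $\cT f_\ve\rightharpoonup\hat f$ weakly in $L^2((0,T)\times\R^d\times Y)$, then $f_\ve\ts f$. If the convergence is strong and $f$ does not depend on $y$, then $f_\ve-[f]_\ve\to0$ in $L^2((0,T)\times\R^d)$.
\end{lemma}

\begin{proof}
For $g\in L^2((0,T)\times\R^d)$, the Fourier transform of $[g]_\ve$ is $e^{-\ii t\,b^*\cdot\xi/\ve}\hat g$. Thus $\cT[g]_\ve\to\hat g$ strongly, by the computation \eqref{eq:tail}. A test function has the form $\phi=\sum_ng_n(t,x)e^{2\pi\ii n\cdot y}$ with $\sum_n\|g_n\|_{L^2}<\infty$, so \eqref{eq:rules} gives $\cT[\phi]_\ve\to\hat\phi$ strongly. Both claims follow because $\cT$ preserves scalar products.
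\end{proof}

\section{A Priori Estimates}
\label{sec:ap}

Let $V=H^1_\#(Y;\CC)^N$ and $\one=(1,\dots,1)$, and set
\[
\langle W,\Psi\rangle=\sum_\al\iy m_\al W_\al\overline{\Psi_\al}\dd y,\qquad
V_0=\{z\in V:\langle z,\one\rangle=0\}.
\]
Thus $\langle\one,\one\rangle=1$. We write $\|\cdot\|$ for the $L^2(Y)$ norm. For $k\in\R^d$, Lemma \ref{lem:b} shows that the following form is bounded on $V$:
\begin{align*}
a_k(W,\Psi)={}&\sum_\al\iy\Big(\tilde D_\al G_kW_\al\cdot\overline{G_k\Psi_\al}+(\tilde b_\al\cdot G_kW_\al)\overline{\Psi_\al}\Big)\dd y\\
&+\sum_{\al,\be}\iy q_{\al\be}(W_\al-W_\be)\overline{\Psi_\al}\dd y-\ii\,b^*\cdot k\,\langle W,\Psi\rangle .
\end{align*}

\begin{lemma}
\label{lem:nrj}
For $W\in V$ and $k\in[-\pi,\pi]^d$ we have
\begin{gather}
\label{eq:zero}
a_0(\one,W)=a_0(W,\one)=0,\\
\label{eq:nrj}
\re a_k(W,W)=\sum_\al\iy\tilde D_\al G_kW_\al\cdot\overline{G_kW_\al}\dd y+\frac12\sum_{\al,\be}\iy q_{\al\be}|W_\al-W_\be|^2\dd y,\\
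\label{eq:coer}
\re a_k(W,W)\ge\kappa\Big(|k|^2\|W\|^2+\|W-\langle W,\one\rangle\one\|_V^2\Big).
\end{gather}
\end{lemma}

\begin{proof}
We may take $W$ smooth. Clearly $a_0(\one,W)=0$, while $a_0(W,\one)=0$ is the divergence formula of Lemma \ref{lem:b} tested with $W$. To obtain \eqref{eq:nrj}, subtract $a_0(F,\one)=0$, with $F_\al=\frac12|W_\al|^2$, from $\re a_k(W,W)$.

Write $E=\re a_k(W,W)$. Since $|k|\le|2\pi n+k|$ for all $n\in\Z^d$, Fourier series give $|k|\,\|W_\al\|\le\|G_kW_\al\|$. Hence $|k|^2\|W\|^2+\|\ny W\|^2\le CE$. Next, if $q_{\al\be}\ne0$, the Poincar\'e--Wirtinger inequality implies
\[
\|f\|^2\le C\|\ny f\|^2+C\iy q_{\al\be}|f|^2\dd y\qquad\text{for all }f\in H^1(Y).
\]
Taking $f=e^{\ii k\cdot y}(W_\al-W_\be)$ gives $\|W_\al-W_\be\|^2\le CE$. By irreducibility any two indices are joined by a chain of such pairs, so this bound holds for all $\al,\be$. Therefore $Z=W-(\iy W_1\dd y)\one$ satisfies $\|Z\|_V^2\le CE$, again by Poincar\'e--Wirtinger. As $W-\langle W,\one\rangle\one=Z-\langle Z,\one\rangle\one$, we obtain \eqref{eq:coer}.
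\end{proof}

Now let $W^\ve=(\cT v^\ve_\al)_{1\le\al\le N}$. Given $\Psi\in L^\infty(Q_\ve;V)$, test \eqref{eq:cd1} with $\cB^{-1}(\theta\Psi)$, where $\theta\in L^2(Q_\ve)$ is arbitrary. By \eqref{eq:rules},
\begin{equation}
\label{eq:W}
\frac\partial{\partial t}\langle W^\ve,\Psi\rangle+\frac1{\ve^2}a_{\ve\xi}(W^\ve,\Psi)=0\quad\text{in }L^2((0,T)\times Q_\ve),
\qquad W^\ve_\al(0)=\frac{\cB u^{in}_\al}{\vp_\al}.
\end{equation}
The term of $a_k$ containing $b^*$ accounts for the time derivative of the phase in $\cT$. Our new unknowns $c^\ve(t,\xi)\in\CC$ and $z^\ve(t,\xi)\in V_0$ are defined by
\[
W^\ve=c^\ve\one+\ii\ve z^\ve,\qquad c^\ve=\langle W^\ve,\one\rangle .
\]
The energy equality for \eqref{eq:cd1} gives, for $0\le t\le T$,
\[
\int_{Q_\ve}\langle W^\ve(t),W^\ve(t)\rangle\dd\xi+\frac2{\ve^2}\int_0^t\!\!\int_{Q_\ve}\re a_{\ve\xi}(W^\ve,W^\ve)\dd\xi\dd s\le C\|u^{in}\|^2_{L^2(\R^d)} .
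\]
By \eqref{eq:coer}, it follows that
\begin{equation}
\label{eq:ap}
\big\|(1+|\xi|)W^\ve\big\|_{L^2((0,T)\times\R^d\times Y)}+\|z^\ve\|_{L^2((0,T)\times\R^d;V)}\le C\|u^{in}\|_{L^2(\R^d)} .
\end{equation}

\section{Homogenization Result}
\label{sec:hom}

We first record the Fredholm alternative which solves the cell problems.

\begin{lemma}
\label{lem:fh}
Every continuous antilinear form on $V$ which vanishes at $\one$ equals $a_0(\omega,\cdot)$ for a unique $\omega\in V_0$. Every continuous linear form on $V$ which vanishes at $\one$ equals $a_0(\cdot,\eta)$ for a unique $\eta\in V_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coer}, the Lax--Milgram lemma applies on $V_0$. By \eqref{eq:zero}, the resulting identities extend to $V=\CC\one\oplus V_0$.
\end{proof}

\begin{theorem}
\label{thm:hom}
Under the hypotheses of Section \ref{sec:model}, for $1\le j\le d$ the cell problem
\begin{equation}
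\label{eq:cpb}
\tilde b_\al\cdot(\ny\omega_{j,\al}+e_j)-\dv_y\big(\tilde D_\al(\ny\omega_{j,\al}+e_j)\big)+\sum_\be q_{\al\be}(\omega_{j,\al}-\omega_{j,\be})=m_\al\,b^*\cdot e_j
\end{equation}
has a unique solution $(\omega_{j,\al})_{1\le\al\le N}\in H^1_\#(Y)^N/\R\one$. The dispersion matrix
\begin{equation}
\label{eq:disp}
\begin{aligned}
\cD_{jl}={}&\sum_\al\iy\tilde D_\al(\ny\omega_{j,\al}+e_j)\cdot(\ny\omega_{l,\al}+e_l)\dd y\\
&+\frac12\sum_{\al,\be}\iy q_{\al\be}(\omega_{j,\al}-\omega_{j,\be})(\omega_{l,\al}-\omega_{l,\be})\dd y
\end{aligned}
\end{equation}
is symmetric positive definite. Let $v\in L^2((0,T);H^1(\R^d))$ be the unique solution of
\begin{equation}
\label{eq:hom}
\frac{\partial v}{\partial t}-\dv(\cD\nabla v)=0,\qquad v(0,x)=\sum_\al u^{in}_\al(x)\iy\rho_\al\vp^*_\al\dd y,
\end{equation}
and let $v_{1,\al}(t,x,y)=\sum_j\omega_{j,\al}(y)\,\partial_{x_j}v(t,x)$. Then, for all $\al,\be$, the whole sequence of solutions of \eqref{eq:cd1} satisfies
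\begin{equation}
\label{eq:2scl}
v^\ve_\al\ts v,\qquad\nabla v^\ve_\al\ts\nabla_xv+\ny v_{1,\al},\qquad\frac{v^\ve_\al-v^\ve_\be}\ve\ts v_{1,\al}-v_{1,\be},
\end{equation}
with the drift $b^*$ of \eqref{eq:drift}. Moreover,
\begin{equation}
\label{eq:strong}
v^\ve_\al(t,x)-v(t,x-b^*t/\ve)\longrightarrow0\quad\text{in }L^2((0,T)\times\R^d).
\end{equation}
\end{theorem}

\begin{remark}
Apart from \eqref{eq:strong}, which our proof gives in addition, this is \cite[Theorem 18]{AH} written in terms of $m_\al$ and $q_{\al\be}$. Neither statement asserts a rate of convergence. We do not treat the variant for perforated domains in \cite[Section 7]{AH}.
\end{remark}

The proof rests on one identity, which we now derive. Fix $\xi\in\R^d$ and expand
\[
a_{\ve\xi}=a_0+\ii\ve a'+\ve^2a'',
\]
where the forms
\begin{align*}
a'(W,\Psi)&=\sum_\al\iy\xi\cdot\Big((\tilde b_\al-m_\al b^*)W_\al\overline{\Psi_\al}+\tilde D_\al\big(W_\al\ny\overline{\Psi_\al}-\overline{\Psi_\al}\,\ny W_\al\big)\Big)\dd y,\\
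a''(W,\Psi)&=\sum_\al\iy(\tilde D_\al\xi\cdot\xi)\,W_\al\overline{\Psi_\al}\dd y
\end{align*}
are bounded on $V$ and, like $a_0$, have real coefficients. The choice \eqref{eq:drift} of $b^*$ says exactly that $a'(\one,\one)=0$. Lemma \ref{lem:fh} therefore provides $\omega_\xi,\eta_\xi\in V_0$ with
\begin{equation}
\label{eq:corr}
a_0(\omega_\xi,\cdot)=-a'(\one,\cdot),\qquad a_0(\cdot,\eta_\xi)=a'(\cdot,\one).
\end{equation}
By uniqueness, they are real and linear in $\xi$. For $\xi=e_j$ the first equation is the weak form of \eqref{eq:cpb}. So \eqref{eq:cpb} is uniquely solvable modulo $\R\one$, and $\omega_{\xi,\al}=\sum_j\xi_j\omega_{j,\al}$ for the representatives in $V_0$. Since periodic gradients have mean zero,
\[
\cD\xi\cdot\xi\ge\kappa\|\xi+\ny\omega_{\xi,1}\|^2\ge\kappa|\xi|^2 .
\]
Thus \eqref{eq:hom} has a unique solution in $L^2((0,T);H^1(\R^d))$, given by $\hat v(t,\xi)=e^{-t\cD\xi\cdot\xi}\hat v(0,\xi)$.

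\begin{lemma}
\label{lem:square}
For $|\xi|\le R$, $c,\gamma\in\CC$ and $z,\zeta\in V_0$,
\begin{equation}
\label{eq:square}
\frac1{\ve^2}a_{\ve\xi}\big(c\one+\ii\ve z,\ \gamma\one+\ii\ve\zeta\big)=(\cD\xi\cdot\xi)\,c\bar\gamma+a_0\big(z-c\,\omega_\xi,\ \zeta-\gamma\,\eta_\xi\big)+r,
\end{equation}
where $|r|\le C_R\,\ve\,(|c|+\|z\|_V)(|\gamma|+\|\zeta\|_V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:zero} and $a'(\one,\one)=0$, all negative powers of $\ve$ on the left vanish. What remains is a polynomial in $\ve$ whose coefficients are bounded forms, uniformly for $|\xi|\le R$. Its constant term is
\[
a_0(z,\zeta)+c\,a'(\one,\zeta)-\bar\gamma\,a'(z,\one)+c\bar\gamma\,a''(\one,\one).
\]
By \eqref{eq:corr}, this equals $\sigma c\bar\gamma+a_0(z-c\,\omega_\xi,\zeta-\gamma\,\eta_\xi)$, where $\sigma=a''(\one,\one)-a_0(\omega_\xi,\eta_\xi)$ is real. To identify $\sigma$, take $c=\gamma=1$ and $z=\zeta=\omega_\xi$. Then
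\[
\sigma=\lim_{\ve\to0}\frac1{\ve^2}\re a_{\ve\xi}(\one+\ii\ve\omega_\xi,\one+\ii\ve\omega_\xi).
\]
Since $G_{\ve\xi}(1+\ii\ve\omega_{\xi,\al})=\ii\ve(\xi+\ny\omega_{\xi,\al})-\ve^2\xi\,\omega_{\xi,\al}$, formula \eqref{eq:nrj} shows that this limit is $\cD\xi\cdot\xi$, with $\cD$ as in \eqref{eq:disp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
It remains to prove \eqref{eq:2scl} and \eqref{eq:strong}. Fix a ball $B_R=\{|\xi|<R\}$, and take $\ve$ so small that $B_R\subset Q_\ve$. Insert $\Psi=\gamma\one+\ii\ve\zeta$ in \eqref{eq:W}, where $\zeta\in V_0$ may depend continuously on $\xi$. By \eqref{eq:square} and \eqref{eq:ap},
\begin{equation}
\label{eq:main}
\frac\partial{\partial t}\Big(c^\ve\bar\gamma+\ve^2\langle z^\ve,\zeta\rangle\Big)+(\cD\xi\cdot\xi)\,c^\ve\bar\gamma+a_0\big(z^\ve-c^\ve\omega_\xi,\ \zeta-\gamma\,\eta_\xi\big)=\mathcal O(\ve),
\end{equation}
where $\mathcal O$ refers to the norm of $L^2((0,T)\times B_R)$. We use this equation twice.

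First take $\gamma=1$ and $\zeta=\eta_\xi$, so that the term with $a_0$ disappears. The function $h^\ve=\langle W^\ve,\one+\ii\ve\eta_\xi\rangle=c^\ve+\mathcal O(\ve^2)$ then solves the ordinary differential equation
\[
\frac{\partial h^\ve}{\partial t}+(\cD\xi\cdot\xi)\,h^\ve=\mathcal O(\ve).
\]
By \eqref{eq:W} and \eqref{eq:tail}, $h^\ve(0)$ converges in $L^2(B_R)$ to $\sum_\al\hat u^{in}_\al\iy\rho_\al\vp^*_\al\dd y=\hat v(0)$. Duhamel's formula shows that $h^\ve$, and hence $c^\ve$, converges to $\hat v$ in $L^2((0,T)\times B_R)$. By \eqref{eq:ap}, $W^\ve-c^\ve\one$ tends to zero in $L^2$, and the $L^2$ norm of $W^\ve$ on $\{|\xi|\ge R\}$ is at most $C/R$. As $R$ is arbitrary,
\begin{equation}
\label{eq:limW}
W^\ve_\al\longrightarrow\hat v\quad\text{strongly in }L^2((0,T)\times\R^d\times Y).
\end{equation}

Next take $\gamma=0$ and a fixed $\zeta\in V_0$. Equation \eqref{eq:main} becomes
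\[
a_0(z^\ve-c^\ve\omega_\xi,\zeta)=-\ve^2\frac\partial{\partial t}\langle z^\ve,\zeta\rangle+\mathcal O(\ve),
\]
so $a_0(z^\ve-\hat v\,\omega_\xi,\zeta)\to0$ as a distribution in $(t,\xi)$. By Lemma \ref{lem:fh}, every continuous linear form on $V_0$ is of the form $a_0(\cdot,\zeta)$. Since $z^\ve$ is bounded by \eqref{eq:ap}, it follows that
\begin{equation}
\label{eq:limz}
z^\ve\rightharpoonup\hat v\,\omega_\xi\quad\text{weakly in }L^2((0,T)\times\R^d;V_0).
\end{equation}

Finally, $\hat v_{1,\al}=\ii\hat v\,\omega_{\xi,\al}$, and $\xi W^\ve$ is bounded in $L^2$. Hence \eqref{eq:rules}, \eqref{eq:limW} and \eqref{eq:limz} give
\begin{gather*}
\cT v^\ve_\al=W^\ve_\al\to\hat v,\qquad
\cT\nabla v^\ve_\al=\ii\xi W^\ve_\al+\ii\ny z^\ve_\al\rightharpoonup\ii\xi\hat v+\ny\hat v_{1,\al},\\
\cT\Big(\frac{v^\ve_\al-v^\ve_\be}\ve\Big)=\ii(z^\ve_\al-z^\ve_\be)\rightharpoonup\hat v_{1,\al}-\hat v_{1,\be}.
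\end{gather*}
Lemma \ref{lem:2scl} turns these limits into \eqref{eq:2scl} and \eqref{eq:strong}.
\end{proof}

\end{document}
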